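\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\del}{\delta}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calR}{\mathcal R}
\newcommand{\calW}{\mathcal W}
\newcommand{\frP}{\mathfrak P}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\To}{\Rightarrow}
\newcommand{\iy}{\infty}
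\newcommand{\leb}{\mathrm{Leb}}
\newcommand{\ser}{\mathrm{ser}}
\newcommand{\arr}{\mathrm{arr}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\conv}{\mathrm{conv}}

\begin{document}

\title[Sharp rates for a load balancing model]{Stability of rank-based inclusions and sharp diffusion approximation rates for a load balancing model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atar and Ichiba proved that critically loaded parallel queues, balanced by a thin stream of jobs that favors short queues, converge to rank-based reflected Brownian particles. We find the rate of this convergence and remove the monotonicity assumption on the routing. The Wasserstein distance on path space is $O(n^{-1/2}\log n)$ under exponential moments and $O(n^{1/q-1/2})$ under moments of order $q>2$. The first rate and the second exponent are optimal. For monotone routing, an approximation holds uniformly in the intensity of the balancing stream. The proofs rest on a path-by-path stability estimate for rank-based differential inclusions with arbitrary drifts.
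\end{abstract}

\maketitle

\section{Introduction}

Consider $N$ servers working in parallel, each with its own queue and its own arrival stream. Arrival and service rates are of order $n$, and every server is critically loaded. One further stream, with rate of order $n^{1/2}$, is routed according to the ranks of the queue lengths, for example by the power-of-choice rule. This regime is due to Banerjee, Budhiraja and Estevez \cite{BBE}, who found the diffusion limit of the ranked queue lengths in the Markovian case. Atar and Ichiba \cite{AI} treated Poisson arrivals and service times with finite variance. Assuming that the routing probability is a nonincreasing function of the rank, they showed that the queue lengths divided by $n^{1/2}$, denoted by $\hat X^n$, converge in law to the solution of
\begin{equation}\label{intro}
X_i(t)=X_i(0)+\sig_iB_i(t)+m_it+\int_0^tc_{\calR_i(X(s))}ds+L_i(t).
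\end{equation}
Here $\calR_i(x)$ is the rank of $x_i$, the $B_i$ are independent Brownian motions, and $L_i$ keeps $X_i$ nonnegative. Their proof is by compactness and gives no rate. It uses $c_1\ge\cdots\ge c_N$ to obtain uniqueness for a stochastic differential inclusion (SDI) that relaxes \eqref{intro}.

Our aim is to replace this limit theorem by a sharp estimate, under weaker hypotheses. We allow renewal arrivals at the individual queues, and routing probabilities that depend in any way on the ordering of the queues. When interarrival and service times have exponential moments, and the parameters and initial conditions converge fast enough, we construct a coupling with
\begin{equation}\label{introrate}
\E\sup_{t\le T}|\hat X^n(t)-X(t)|\le C\,\frac{\log n}{\sqrt n}.
\end{equation}
With Poisson arrivals, no coupling does better, whatever the service law. With $q>2$ moments the rate is $n^{1/q-1/2}$, and this exponent is also optimal. With two moments we recover the convergence theorem of \cite{AI}, without monotonicity. The well-posedness theorem of \cite{AI} is likewise extended to all drifts. For monotone routing we also treat every balancing intensity between $n^{1/2}$ and $n$, and show that the queues pool completely in that range. To our knowledge, no rate was known for this model, even with exponential service times.

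There are three obstacles to \eqref{introrate}. First, the drift is discontinuous and need not be dissipative, while the errors in a Koml\'os--Major--Tusn\'ady (KMT) coupling are not adapted. We show that almost every solution of the SDI is Lipschitz stable against \emph{all} perturbations of its input. Second, the usual strong approximation of a queue (see \cite{CYao}) evaluates a Brownian motion at the busy time. This differs from $t$ by order $n^{-1/2}$, which costs $n^{-1/4}$. We avoid the time change by giving idle servers dummy jobs. Third, the noise of the balancing stream is itself of size $n^{-1/4}$, so it cannot be discarded. A transportation inequality lets us absorb it into the Brownian motion.

Several of the tools have precedents. Without reflection, strong uniqueness for the equation (as opposed to the inclusion) is a case of \cite{Ver}, and path-by-path uniqueness is a case of \cite{Dav}. The use of occupation measures to control irregular drifts is a theme of \cite{Dav,CG}. For two reflected rank-based particles see \cite{IKP}. Servers that keep working when empty go back to Borovkov and to \cite{IW}. Successive conditional couplings of increments are used for strong approximation in \cite{MR}. In the monotone case, our Lipschitz estimate is an explicit analogue, with reflection, of a result in \cite{STG}, and it is proved by the invariant convex set method of \cite{DI}. Pooling when the whole arrival stream is balanced is proved in \cite{CYe}. Throughout, $N$ is fixed; for limits with $N\to\iy$ see \cite{AW,BBL}.

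\subsection{Notation}
Let $[N]=\{1,\ldots,N\}$ with $N\ge2$, let $\Pi$ be the set of permutations of $[N]$, and let $\iota(t)=t$. On $\R^N$, $|x|=\max_i|x_i|$, $\one=(1,\ldots,1)$, $\be_i$ are the unit vectors, and
\[
x_S=\sum_{i\in S}x_i\quad(S\subset[N]),\qquad \gap(x)=\min_{i\ne j}|x_i-x_j|.
\]
Products of vectors, such as $\sig B$ and $\sig^{-1}a$, are coordinatewise. A horizon $T>0$ is fixed. For a path $f$, put $\|f\|^*_t=\sup_{s\le t}|f(s)|$ and $\osc(f,h)=\sup\{|f(t)-f(s)|:s,t\le T,\ |t-s|\le h\}$. The $L^2(\PP)$ norm is $\|\cdot\|_2$. The quadratic Wasserstein distance for the Euclidean metric is $\calW_2$. Convergence in law in the Skorokhod space is written $\To$.

The Skorokhod map $\Gamma=(\Gamma_1,\Gamma_2)$ acts on each coordinate of a c\`adl\`ag path by $\Gamma_2(y)(t)=\sup_{s\le t}y(s)^-$ and $\Gamma_1(y)=y+\Gamma_2(y)$. For $\|\cdot\|^*_t$, the map $\Gamma_2$ is $1$-Lipschitz and $\Gamma_1$ is $2$-Lipschitz. By Skorokhod's lemma, $(x,\ell)=\Gamma(y)$ exactly when $x=y+\ell\ge0$, $\ell$ is nondecreasing from $\ell(0-)=0$, and $\int_{[0,\iy)}x_i\,d\ell_i=0$ for all $i$.

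\section{Model and main results}

\subsection{The load balancing model}
For $i\in[N]$, let $(v^\arr_i(k))_{k\ge1}$ and $(v^\ser_i(k))_{k\ge1}$ be IID sequences of strictly positive random variables with mean $1$. Their standard deviations $\sig_i^\arr$ and $\sig_i^\ser$ are finite and not both zero. We call these $2N$ sequences the \emph{primitives}.

In system $n\ge2$, queue $i$ is fed by the renewal process $E^n_i$ with interarrival times $v^\arr_i(k)/\la^n_i$. Its server is work conserving and serves in order of arrival. The queue starts with $X^n_i(0)$ jobs. The job initially in service has residual time $Z^n_i(0)>0$, and we put $Z^n_i(0)=0$ if there is none. Subsequent service times are $v^\ser_i(k)/\mu^n_i$.

The load balancing stream (LBS) is a Poisson process $A^n_0$ with rate $\la^n_0$ and jump times $t_1<t_2<\cdots$. For $x\in\R^N$ define $\calR(x)\in\Pi$ by
\[
\calR_i(x)=\#\{j:x_j<x_i\}+\#\{j\le i:x_j=x_i\}.
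\]
A \emph{routing rule} is any family $p=(p_\pi)_{\pi\in\Pi}$ of probability vectors on $[N]$. Let $\theta_k$ be IID and uniform on $(0,1)$. The $k$th LBS job joins queue
\begin{equation}\label{route}
\min\{i:\theta_k\le p_{\pi,1}+\cdots+p_{\pi,i}\},\qquad \pi=\calR(X^n(t_k-)),
\end{equation}
where $X^n$ is the vector of queue lengths. The primitives, $A^n_0$, $(\theta_k)$ and the initial condition $(X^n(0),Z^n(0))$ are mutually independent. Let $A^n_i$ count the LBS jobs sent to queue $i$, and let $D^n_i$ count departures. The queue length and the idle time are
\begin{equation}\label{balance}
X^n_i=X^n_i(0)+E^n_i+A^n_i-D^n_i,\qquad I^n_i(t)=\int_0^t1_{\{X^n_i(s)=0\}}ds.
\end{equation}

A family of vectors $(b_\pi)_{\pi\in\Pi}$ is called \emph{monotone} if $b_\pi=(c_{\pi(1)},\ldots,c_{\pi(N)})$ for some $c_1\ge\cdots\ge c_N$. The model of \cite{AI} has Poisson $E^n_i$ and monotone $p$. General rules include, for instance, power-of-choice in which servers are sampled with unequal weights.

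\subsection{The scaling and critical load condition}
We always assume that $0<\la^n_0\le n$, and that the positive sequences $\la^n_i/n$ and $\mu^n_i/n$ have a common limit $\la_i>0$, for each $i\in[N]$. Put
\[
\hat X^n=n^{-1/2}X^n,\qquad \hat L^n_i=n^{-1/2}\mu^n_iI^n_i,\qquad \hat\la^n_0=n^{-1/2}\la^n_0,
\]
\begin{equation}\label{data}
b^n_\pi=\hat\la^n_0p_\pi,\qquad m^n_i=\frac{\la^n_i-\mu^n_i}{\sqrt n},\qquad
(\sig^n_i)^2=\frac{\la^n_i(\sig^\arr_i)^2+\mu^n_i(\sig^\ser_i)^2}{n}.
\end{equation}
Then $\sig^n$ has a limit $\sig\in(0,\iy)^N$. The thin stream regime of \cite{BBE,AI} is covered by the condition
\begin{equation}\label{HT}\tag{HT}
\hat\la^n_0\to\la_0\in[0,\iy),\qquad m^n\to m\in\R^N,
\end{equation}
under which we put $b_\pi=\la_0p_\pi$. The rate is
\[
r_n=\begin{cases}
n^{-1/2}\log n&\text{if all primitives have a finite exponential moment,}\\
n^{1/q-1/2}&\text{if all primitives have a finite moment of order }q>2.
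\end{cases}
\]
If only second moments are assumed, $r_n$ stands for a sequence with $n^{-1/2}\log n\le r_n\to0$, supplied by Lemma \ref{count}. To account for the initial residual times, put
\[
\rho_n=r_n+n^{1/2}|Z^n(0)|.
\]
In statements about the queueing model, constants $c,C\in(0,\iy)$ may depend on $N$, $T$, the laws of the primitives and the rate sequences. They do not depend on $n$ or on the initial condition.

\subsection{Rank-based SDE and SDI}
The \emph{data} are an arbitrary family $b=(b_\pi)_{\pi\in\Pi}$ in $\R^N$ and vectors $m\in\R^N$, $\sig\in(0,\iy)^N$. Following \cite{AI}, let
\[
\frP(x)=\{\pi\in\Pi:\pi(i)<\pi(j)\text{ whenever }x_i<x_j\}.
\]
Take a filtered space satisfying the usual conditions, with an $N$-dimensional Brownian motion $B$ and an $\calF_0$-measurable $X_0$. Write $U=X_0+m\iota+\sig B$. The inclusions are
\begin{align}
X&=U+\int_0^\cdot\beta(s)ds,\label{SDI}\tag{SDI}\\
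(X,L)&=\Gamma\Big(U+\int_0^\cdot\beta(s)ds\Big),\qquad X_0\in\R^N_+,\label{SDIR}\tag{SDIR}
\end{align}
where $\beta$ is progressively measurable and $\beta(t)\in\conv\{b_\pi:\pi\in\frP(X(t))\}$ for a.e.\ $t$. In \eqref{SDI} we set $L=0$. The equations (SDE) and (SDER) are obtained by requiring $\beta(t)=b_{\calR(X(t))}$.

We also need a deterministic notion. Let $w$ be a c\`adl\`ag path. A path $x$ is a \emph{reflected $b$-trajectory} with input $w$ and regulator $\ell$ if, on $[0,T]$ and for some measurable $\beta$,
\[
(x,\ell)=\Gamma\Big(w+\int_0^\cdot\beta(s)ds\Big),\qquad \beta(t)\in\conv\{b_\pi:\pi\in\frP(x(t))\}\ \text{ a.e.}
\]
A \emph{free $b$-trajectory} is defined in the same way, with $x=w+\int_0^\cdot\beta$ and $\ell=0$.

\subsection{Results}

\begin{theorem}\label{th1}
For all data, pathwise uniqueness and strong existence hold for {\rm(SDE)}, {\rm(SDER)}, \eqref{SDI} and \eqref{SDIR}.

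Moreover, let $(X,L)$ solve \eqref{SDIR}. There is a random variable $\Lambda$, with all moments finite, such that almost surely, for every c\`adl\`ag $w$ and every reflected $b$-trajectory $x$ with input $w$ and regulator $\ell$,
\begin{equation}\label{stab}
\|x-X\|^*_T+\|\ell-L\|^*_T\le\Lambda\|w-U\|^*_T.
\end{equation}
The same holds for \eqref{SDI} and free trajectories. If
\begin{equation}\label{bound}
|b_\pi|\le\bar c,\qquad |m|\le\bar c,\qquad 1/\bar c\le\sig_i\le\bar c\qquad(\pi\in\Pi,\ i\in[N]),
\end{equation}
then each moment of $\Lambda$ is bounded in terms of $N$, $T$ and $\bar c$.
\end{theorem}

Let $(X^{(n)},L^{(n)})$ be the solution of (SDER) with data \eqref{data}, started at $\hat X^n(0)$. The next theorem is the main result.

\begin{theorem}\label{th2}
Assume \eqref{HT}, and let the routing rule be arbitrary.

i. For every $n$ and every deterministic initial condition there is a coupling with
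\[
\E\|\hat X^n-X^{(n)}\|^*_T\le C\rho_n,\qquad \E\|\hat L^n-L^{(n)}\|^*_T\le C(\rho_n+n^{-1/4}).
\]
One may replace $(X^{(n)},L^{(n)})$ by the solution of {\rm(SDER)} with data $(b,m,\sig)$ started at $x$, if one adds to $\rho_n$ the quantity
\[
d_n=|\hat X^n(0)-x|+|\hat\la^n_0-\la_0|+|m^n-m|+|\sig^n-\sig|.
\]

ii. Let the initial conditions be random, with $n^{1/2}Z^n(0)\to0$ in probability. If $\hat X^n(0)\To X_0$, then $(\hat X^n,\hat L^n)\To(X,L)$, the solution of {\rm(SDER)} with data $(b,m,\sig)$ started at $X_0$. If instead $\hat X^n(0)-\alpha_n\one\To X_0$ for constants $\alpha_n\to\iy$, then $(\hat X^n-\alpha_n\one,\hat L^n)\To(X,0)$, where $X$ is the corresponding solution of {\rm(SDE)}.
\end{theorem}

\begin{theorem}\label{th3}
Assume \eqref{HT}. Let $E^n_1$ be Poisson, and let the initial conditions be deterministic with $Z^n(0)\to0$. For all large $n$ and every coupling, the following hold.

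i. $\E\|\hat X^n-X^{(n)}\|^*_T\ge c\,n^{-1/2}\log n$.

ii. If $\liminf_{y\to\iy}y^{q'}\PP(v^\ser_1(1)>y)>0$ for some $q'>2$, then $\E\|\hat X^n-X^{(n)}\|^*_T\ge c\,n^{1/q'-1/2}$.

Both bounds also hold with $X^{(n)}$ replaced by any solution of {\rm(SDER)} with data $(b,m,\sig)$.
\end{theorem}

\begin{remark}
Take the model of \cite{AI}, started empty, with $\la^n_i=n\la_i+n^{1/2}\hat\la_i$, $\mu^n_i=n\la_i+n^{1/2}\hat\mu_i$ and $\la^n_0=n^{1/2}\la_0$. Then $d_n=O(n^{-1/2})$. If the service times have exponential moments, the $L^1$ Wasserstein distance, for $\|\cdot\|^*_T$, between $\hat X^n$ and its limit is therefore of exact order $n^{-1/2}\log n$. Pareto service times with index $q'$ slightly above $q$ show that the exponent $1/q-1/2$ cannot be lowered. We do not claim that the bound for $\hat L^n$ is sharp.
\end{remark}

The last result does not assume \eqref{HT}.

\begin{theorem}\label{th4}
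Let $p$ be monotone and let the initial conditions be deterministic.

i. For every $n$ there is a coupling with $\E\|\hat X^n-X^{(n)}\|^*_T\le C(\rho_n+\la^n_0/n)$.

ii. Suppose that $p_\pi\ne\one/N$, $\hat\la^n_0\to\iy$ and $\la^n_0/n\to0$. Suppose also that $m^n+\hat\la^n_0\one/N\to\tilde m\in\R^N$, $\hat X^n(0)\to x_0\one$ and $n^{1/2}Z^n(0)\to0$. Then $\hat X^n\To\xi\one$, where $\xi$ is a reflected Brownian motion on $\R_+$ started at $x_0$, with drift $N^{-1}\sum_i\tilde m_i$ and variance $N^{-2}\sum_i\sig_i^2$.
\end{theorem}

\subsection{Proof outline}
The queueing model and the diffusion are compared through an intermediate process $Y$. It has Brownian arrivals and services but a discrete LBS.

\noindent 1. A solution of the SDI spends time $O(r)$ within distance $r$ of a tie, with a small constant on short intervals. This yields \eqref{stab}. For monotone $b$, a deterministic estimate is available (Section \ref{sec3}).

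\noindent 2. Up to an input error of order $\rho_n$, $\hat X^n$ is the reflection of a Brownian motion plus the LBS arrivals (Subsection \ref{sec41}).

\noindent 3. The process $Y$ is a $b^n$-trajectory whose input is close to a second Brownian motion. We drive $X^{(n)}$ by the latter (Subsection \ref{sec42}).

\noindent 4. The routing decisions of $\hat X^n$ and $Y$ can be coupled so that the two processes stay close (Subsection \ref{sec43}).

\noindent 5. Section \ref{sec5} combines these steps and proves the lower bounds. Theorem \ref{th1} uses only Section \ref{sec3}, so it is available in Section \ref{sec4}.

\section{SDI and SDE stability}\label{sec3}

\subsection{Arbitrary drifts}
In this subsection $(X,L)$ is any solution of \eqref{SDI} or \eqref{SDIR}, with data satisfying \eqref{bound}.

\begin{proposition}\label{prop:stab}
Estimate \eqref{stab} holds, and each moment of $\Lambda$ is bounded in terms of $N$, $T$ and $\bar c$.
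\end{proposition}

For $s\le t$, let
\[
\Theta(s,t)=\sup_{r>0}\frac1r\,\leb\{s'\in[s,t]:\gap(X(s'))\le r\}.
\]
For $\eta>0$, let $K_\eta$ be the least $k$ for which there are $0=s_0\le\cdots\le s_k=T$ with $\Theta(s_{j-1},s_j)\le\eta$ for all $j$.

\begin{lemma}\label{occ}
For all $\eta,\alpha>0$, $\E e^{\alpha K_\eta}$ is bounded in terms of $N,T,\bar c,\eta,\alpha$.
\end{lemma}

\begin{proof}
We first show that, for bounded stopping times $\tau$ and $h\le1$,
\begin{equation}\label{occ1}
\E[\Theta(\tau,\tau+h)\mid\calF_\tau]\le Ch^{1/4},\qquad C=C(N,\bar c).
\end{equation}
The process shifted by $\tau$ is again a solution, also after conditioning on an event in $\calF_\tau$. So it suffices to bound $\E\Theta(0,h)$ for an arbitrary initial law.

Fix $i\ne j$ and write $\xi=X_i-X_j=\xi(0)+M+P$. Here $M=\sig_iB_i-\sig_jB_j$ has variance parameter $\varsigma^2=\sig_i^2+\sig_j^2$, and $P$ has finite variation. Let $\Upsilon$ be the sum of $|\xi(h)-\xi(0)|$ and the variation of $P$ on $[0,h]$. Since $L_i(h)\le\sig_i\|B_i\|^*_h+2\bar ch$, we have $\E\Upsilon\le Ch^{1/2}$. Put
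\[
f_r(y)=\max(-1,\min(y/r,1)),\quad O_r=\leb\{t\le h:|\xi(t)|\le r\},\quad J_r=\int_0^hf_r(\xi)\,dM.
\]
A primitive of $f_r$ is convex and $1$-Lipschitz. The It\^o--Tanaka and occupation formulas, applied to it, give
\begin{equation}\label{occ2}
\frac{\varsigma^2}{2r}O_r\le\Upsilon-J_r.
\end{equation}
Thus $\E O_r\le Crh^{1/2}$. Since $|f_r-f_{r/2}|\le1_{[-r,r]}$, it follows that $\E(J_r-J_{r/2})^2\le Crh^{1/2}$. Summing over dyadic $r$,
\[
\E\sup_{l\ge0}|J_{2^{-l}}|\le\E|J_1|+Ch^{1/4}\sum_{l\ge0}2^{-l/2}\le Ch^{1/4}.
\]
As $O_r$ is nondecreasing in $r$ and at most $h$, we have $\sup_rO_r/r\le h+2\sup_{l\ge0}2^lO_{2^{-l}}$. Now \eqref{occ2} and a sum over the pairs $(i,j)$ give \eqref{occ1}.

Define stopping times by $\tau_0=0$ and
\[
\tau_{k+1}=\inf\{t>\tau_k:\Theta(\tau_k,t)>\eta\}\wedge(\tau_k+1).
\]
The function $\Theta(\tau_k,\cdot)$ is a supremum of continuous nondecreasing functions, so it is left continuous. Hence $\Theta(\tau_k,\tau_{k+1})\le\eta$. By \eqref{occ1} and Markov's inequality,
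\[
\E[e^{-\kappa(\tau_{k+1}-\tau_k)}\mid\calF_{\tau_k}]\le Ch^{1/4}/\eta+e^{-\kappa h}.
\]
Choose $h$ small and then $\kappa$ large, so that the right side is at most $e^{-2\alpha}$. Then $\PP(K_\eta>k)\le\PP(\tau_k<T)\le e^{\kappa T-2\alpha k}$.
\end{proof}

\begin{lemma}\label{gron}
Let $a>0$ and $\eta=1/(8a)$, and fix a path of $X$ with $K_\eta<\iy$. Let $\eps\ge0$, and let $u:[0,T]\to\R_+$ be nondecreasing with $u(0)=0$. Suppose that for all $s\le t\le T$,
\[
u(t)-u(s)\le\eps+a\,\leb\{s'\in[s,t]:\gap(X(s'))\le4(u(t)+\eps)\}.
\]
Then $u(T)\le3\cdot2^{K_\eta}\eps$.
\end{lemma}

\begin{proof}
Take the partition that defines $K_\eta$. On each of its intervals the time spent with $\gap(X)\le r$ is at most $\eta r$, for every $r\ge0$. Hence $u(s_j)-u(s_{j-1})\le\eps+\frac12(u(s_j)+\eps)$. This is the same as $u(s_j)+3\eps\le2(u(s_{j-1})+3\eps)$, and the claim follows by iteration.
\end{proof}

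\begin{proof}[Proof of Proposition \ref{prop:stab}]
Let $a=2\bar c$ and $\eta=1/(8a)$, and fix a path with $K_\eta<\iy$. Let $\beta$ and $\beta'$ be the drifts of $X$ and $x$. Put $\eps=\|w-U\|^*_T$ and $u(t)=\int_0^t|\beta-\beta'|ds$. Then
\[
\|x-X\|^*_t\le2(u(t)+\eps),\qquad\|\ell-L\|^*_t\le u(t)+\eps.
\]
If $s'\le t$ and $\gap(X(s'))>4(u(t)+\eps)$, the coordinates of $x(s')$ and $X(s')$ are in the same strict order. For a.e.\ such $s'$ we get $\beta(s')=\beta'(s')$. Elsewhere $|\beta-\beta'|\le a$ a.e. So Lemma \ref{gron} applies, and \eqref{stab} holds with $\Lambda=12\cdot2^{K_\eta}$. Lemma \ref{occ} bounds the moments of $\Lambda$.
\end{proof}

\subsection{Monotone drifts}
In the monotone case the constant does not depend on the size of the drift.

\begin{proposition}\label{prop:lip}
Let $b$ be monotone. Let $x,x'$ be reflected $b$-trajectories whose inputs $w,w'$ start in $\R^N_+$ and have no downward jumps. Then $\|x-x'\|^*_T\le2N\|w-w'\|^*_T$.
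\end{proposition}

\begin{lemma}\label{rearr}
Let $b$ be monotone, $\pi\in\frP(x)$ and $\pi'\in\frP(x')$. Suppose that $x_i-x_i'>x_j-x_j'$ for all $i\in S$ and $j\notin S$. Then $(b_\pi)_S\le(b_{\pi'})_S$.
\end{lemma}

\begin{proof}
Let $P_r=\{i:\pi(i)\le r\}$, and define $P'_r$ from $\pi'$ in the same way. We have
\[
(b_\pi)_S=c_N\#S+\sum_{r<N}(c_r-c_{r+1})\#(S\cap P_r),
\]
so it suffices to show that $\#(S\cap P_r)\le\#(S\cap P'_r)$. If this fails then, since $\#P_r=\#P'_r$, there are $i\in S$ in $P_r\setminus P'_r$ and $j\notin S$ in $P'_r\setminus P_r$. Then $x_i\le x_j$ and $x'_j\le x'_i$, contrary to the hypothesis.
\end{proof}

For $\eps>0$, let
\begin{equation}\label{poly}
\phi(k)=\eps k(2N-k),\qquad\calC_\eps=\{z\in\R^N:z_S\le\phi(\#S)\text{ for all }S\subset[N]\}.
\end{equation}
For $k\in[N]$, the increments $\phi(k)-\phi(k-1)=\eps(2N-2k+1)$ are at least $\eps$, and they decrease in steps of $2\eps$.

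\begin{proof}[Proof of Proposition \ref{prop:lip}]
Take $\eps>\|w-w'\|^*_T$ and let
\[
z=x-x'-(w-w')=\int_0^\cdot(\beta-\beta')ds+\ell-\ell'.
\]
By the assumptions on the inputs, $z$ is continuous and $z(0)=0$. Suppose there is a first time $\tau\in(0,T]$ at which $z_S(\tau)=\phi(k)$ for some set $S$ of size $k\ge1$. Then $z(\tau)\in\calC_\eps$. The constraints for $S\setminus\{i\}$ and $S\cup\{j\}$ give
\[
z_i(\tau)\ge\phi(k)-\phi(k-1)\quad(i\in S),\qquad z_j(\tau)\le\phi(k+1)-\phi(k)\quad(j\notin S).
\]
Thus $z_i(\tau)\ge\eps$ and $z_i(\tau)-z_j(\tau)\ge2\eps$. On some interval $[\tau-h,\tau]$ we therefore have $x_i>x'_i\ge0$ and $x_i-x'_i>x_j-x'_j$, for all $i\in S$ and $j\notin S$. On that interval $\ell_S$ is constant, and $\beta_S\le\beta'_S$ a.e.\ by Lemma \ref{rearr}. So $z_S$ is nonincreasing there, which contradicts the choice of $\tau$.

Hence $z_i\le\phi(1)=(2N-1)\eps$ on $[0,T]$, and by symmetry $|z|\le(2N-1)\eps$. Let $\eps$ decrease to $\|w-w'\|^*_T$.
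\end{proof}

\section{Diffusion approximations}\label{sec4}

In this section $n$ and a deterministic initial condition are fixed, and the superscript $n$ is omitted from auxiliary processes. A hat on a counting process denotes division by $n^{1/2}$. Condition \eqref{HT} is used only in Proposition \ref{prop:thin}.

\subsection{Arrivals and services}\label{sec41}
Give each server an unlimited supply of \emph{dummy jobs}, with the same service law as its real jobs. A real job preempts a dummy job, and the latter is resumed when the queue is next empty. A new dummy job starts at time $t$ if, after all arrivals and completions at $t$, we have $X^n_i(t)=0$ and no dummy job is unfinished at server $i$. Dummy jobs are not counted in $X^n$. Let $F_i(t)$ be the number of them started by server $i$ in $[0,t]$.

There are two ways to assign service times. In version (a), the dummy jobs use an additional independent sequence at each server, so the real jobs behave exactly as in the original model. In version (b), whenever server $i$ starts a new job of either kind, it reads the next unused entry of the single sequence $v^\ser_i$.

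The process $(X^n,F)$ has the same law in both versions. To see this, condition on the arrival processes and on $(\theta_k)$. List all readings of service times chronologically, breaking ties by server index. The first $k-1$ values in the list determine which server makes the $k$th reading, and for which kind of job. In both versions the entry then read has not been used before, so its conditional law is the service law of that server. The list thus has the same law in both versions, and $(X^n,F)$ is the same function of it.

\begin{proposition}\label{prop:prim}
Version (b) can be constructed together with a Brownian motion $B$, in such a way that $B$ and the primitives are jointly independent of $(A^n_0,(\theta_k))$, and
\begin{equation}\label{rep}
(\hat X^n,\hat F)=\Gamma(U+\hat A^n+\calE),\qquad U=\hat X^n(0)+m^n\iota+\sig^nB.
\end{equation}
Here $\hat A^n=(\hat A^n_i)_{i\in[N]}$, and $\eps_1:=\|\calE\|^*_T$ satisfies $\|\eps_1\|_2\le C\rho_n$. Moreover,
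\begin{equation}\label{idle}
\E\|\hat F_i-\hat L^n_i\|^*_T\le n^{-1/2}+Cn^{-1/4}(\E\hat F_i(T))^{1/2}.
\end{equation}
\end{proposition}

We use the following classical couplings. Let $V(k)$ be the partial sums of IID variables with mean $1$ and variance $\varsigma^2$. For each $M\ge2$ the sequence can be coupled with a standard Brownian motion $W$ so that
\begin{equation}\label{kmt}
\Big\|\max_{k\le M}|V(k)-k-\varsigma W(k)|\Big\|_2\le
\begin{cases}
C\log M&\text{under an exponential moment \cite{KMT},}\\
CM^{1/q}&\text{under a moment of order $q>2$ \cite{Sak},}\\
o(M^{1/2})&\text{in general.}
\end{cases}
\end{equation}
The last line is Donsker's theorem together with uniform integrability of $M^{-1}\max_{k\le M}(V(k)-k)^2$. That property follows from the uniform integrability of $M^{-1}(V(M)-M)^2$, by Doob's inequality for the submartingales $(|V(k)-k|-aM^{1/2})^+$, $a>0$.

The next lemma adapts the strong approximation of renewal processes in \cite{CHS}. Let $H=nT\sup_{n',i}(\la^{n'}_i\vee\mu^{n'}_i)/n'$. Let $v$ be one of the primitives, with partial sums $V$ and variance $\varsigma^2$. Call an integer $k\ge0$ \emph{$(y,z)$-admissible} if $V(k)\ge y-z$, and if deleting at most two terms from $v(1),\ldots,v(k)$ leaves a sum of at most $y$.

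\begin{lemma}\label{count}
The sequence $v$ can be coupled with a standard Brownian motion $W$ and a random variable $\Delta$, with $\|\Delta\|_2\le Cn^{1/2}r_n$, so that
\[
|k-y-\varsigma W(y)|\le\Delta+2z
\]
for all $y\in[0,H]$, all $z\ge0$ and all $(y,z)$-admissible $k$.
\end{lemma}

\begin{proof}
Let $c_0=\E[v(1)\wedge1]$ and $M=\lceil2(H+2)/c_0\rceil$. By \eqref{kmt} there is a process $R(s)=s+\varsigma W_0(s)$, with $W_0$ a Brownian motion, such that $\Delta_1=\max_{k\le M}|V(k)-R(k)|$ satisfies $\|\Delta_1\|_2\le Cn^{1/2}r_n$. When only second moments are assumed, we choose $r_n\to0$ so that this holds for all the primitives.

Let $\tau(y)=\inf\{s:R(s)=y\}$. The increments of $\tau$ over unit intervals are IID, with mean $1$, variance $\varsigma^2$ and an exponential moment. Apply the first line of \eqref{kmt} to them, and glue the two couplings along this sequence of increments. This gives a Brownian motion $W$ for which
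\[
\Delta_2=\sup_{y\le H}|\tau(y)-y-\varsigma W(y)|
\]
has $\|\Delta_2\|_2\le C\log n$. To pass from integer to real $y$ we used that $\tau$ is monotone, and that a maximum of $O(n)$ variables with uniformly exponential tails has $L^2$ norm $O(\log n)$. The supremum of a Brownian motion with negative drift has an exponential tail. Splitting at integer times, the same fact therefore shows that
\[
\Delta_3=\sup_{s,s'\le M}\big(\varsigma|W_0(s)-W_0(s')|-\tfrac12|s-s'|\big)
\]
has $\|\Delta_3\|_2\le C\log n$. For $s,s'\le M$,
\begin{equation}\label{bilip}
\tfrac12|s-s'|-\Delta_3\le|R(s)-R(s')|\le\tfrac32|s-s'|+\Delta_3.
\end{equation}

Every admissible $k$ is at most $\kappa=\max\{k:\sum_{j\le k}(v(j)\wedge1)\le H+2\}$. Hoeffding's inequality gives $\PP(\kappa\ge k)\le e^{-c_0^2k/2}$ for $k\ge M$. Also $\PP(\tau(H)>M)\le\PP(R(M)<H)\le Ce^{-cn}$. On the event $\{\kappa\vee\tau(H)>M\}$, take $\Delta=\kappa+H+\varsigma\|W\|^*_H$. This contributes $O(1)$ to $\|\Delta\|_2$.

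Off that event, put $v^*=\max_{j\le M}v(j)$. By \eqref{bilip}, $v^*\le2\Delta_1+\Delta_3+3/2$. An admissible $k$ satisfies $|V(k)-y|\le z+2v^*$. Since $R(\tau(y))=y$, another use of \eqref{bilip} gives
\[
|k-\tau(y)|\le2(|R(k)-y|+\Delta_3)\le2z+2(\Delta_1+2v^*+\Delta_3).
\]
So we may take $\Delta=\Delta_2+2(\Delta_1+2v^*+\Delta_3)$ there.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:prim}]
Apply Lemma \ref{count} independently to the $2N$ primitives, obtaining $W^\arr_i$ and $W^\ser_i$. Define $B$ by
\[
\sig^n_iB_i(t)=n^{-1/2}\big(\sig^\arr_iW^\arr_i(\la^n_it)-\sig^\ser_iW^\ser_i(\mu^n_it)\big).
\]
Let $G_i(t)$ be the number of entries read by server $i$ in $[0,t]$. The number of real jobs among them differs from $D^n_i(t)$ by at most one, so $|G_i-D^n_i-F_i|\le1$. The server works at all times, and at most two of the jobs it has started are unfinished. Hence $G_i(t)$ is $(\mu^n_it,\mu^n_iZ^n_i(0))$-admissible for $v^\ser_i$. Likewise, $E^n_i(t)+1$ is $(\la^n_it,0)$-admissible for $v^\arr_i$.

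Define $\calE=\hat X^n-\hat F-U-\hat A^n$. By \eqref{balance} and Lemma \ref{count},
\[
n^{1/2}\|\calE_i\|^*_T\le\Delta^\arr_i+\Delta^\ser_i+2\mu^n_iZ^n_i(0)+2,
\]
whatever the routing decisions are. This gives the bound on $\eps_1$. Since $F_i$ jumps only at times when $X^n_i=0$, Skorokhod's lemma gives \eqref{rep}.

Estimate \eqref{idle} concerns only the law of $(X^n,F)$, so we may prove it in version (a). Let $V'$ be the partial sums of the normalized dummy service times at server $i$. If $F_i(t)=k\ge1$, then $V'(k-1)\le\mu^n_iI^n_i(t)\le V'(k)$. If $F_i(t)=0$, then $I^n_i(t)=0$. Thus
\[
\|F_i-\mu^n_iI^n_i\|^*_T\le1+\max_{k\le F_i(T)}|V'(k)-k|.
\]
Consider the filtration whose $k$th member is generated by the whole process $X^n$ and $V'(1),\ldots,V'(k)$. In it, $V'(k)-k$ is a martingale and $F_i(T)$ is a stopping time. By Doob's inequality and Wald's identity, the maximum above has second moment at most $4(\sig^\ser_i)^2\E F_i(T)$. This proves \eqref{idle}.
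\end{proof}

\subsection{The noise of the load balancing stream}\label{sec42}
With $U$ as in \eqref{rep}, define
\[
(Y,L^Y)=\Gamma(U+\hat A^Y),
\]
where $A^Y_i$ counts the LBS jobs sent to $i$ by rule \eqref{route} with $\pi=\calR(Y(t_k-))$. This defines $Y$ recursively between the times $t_k$. Let $\calG_t$ be generated by $B$ and $A^n_0$ up to time $t$, and by the $\theta_k$ with $t_k\le t$. In this filtration $B$ is a Brownian motion, and $A^Y_i$ has intensity $\la^n_0p_{\calR(Y(t-)),i}$. Therefore
\[
Q(t)=\sig^nB(t)+\hat A^Y(t)-\int_0^tb^n_{\calR(Y(s))}ds
\]
is a martingale, and $Y$ is a reflected $b^n$-trajectory with input $\hat X^n(0)+m^n\iota+Q$. Put $\del=\la^n_0/n\le1$.

\begin{proposition}\label{prop:absorb}
On an extension of the probability space there is a process $\tilde B$, with the law of a standard $N$-dimensional Brownian motion, such that $\eps_2:=\|Q-\sig^n\tilde B\|^*_T$ satisfies
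\[
\|\eps_2\|_2\le C(n^{-1/2}\log n+\del).
\]
\end{proposition}

The choice $\tilde B=B$ would give $\del^{1/2}$ in place of $\del$. The gain comes from the next lemma. Let $\gamma$ be the standard Gaussian law on $\R^N$. Talagrand's inequality \cite{Tal} states that $\calW_2(f\gamma,\gamma)^2\le2\int f\log f\,d\gamma$ for every probability density $f$ with respect to $\gamma$.

\begin{lemma}\label{onestep}
Let $g$ have law $\gamma$, and let $\nu$ be an independent Poisson variable with mean $\del$. Let $a$ be any $\Z^N_+$-valued random vector with $\sum_ia_i=\nu$; it may depend on $g$. Then the law of $g+(\sig^n)^{-1}a$ is within $\calW_2$ distance $C\del$ of $\gamma$.
\end{lemma}

\begin{proof}
We have $\E[\nu^21_{\{\nu\ge2\}}]\le2\E[\nu(\nu-1)]=2\del^2$. So replacing $a$ by $a1_{\{\nu=1\}}$ costs at most $C\del$. The resulting law is $(1-\del')\gamma+\del'\gamma'$, where $\del'=\PP(\nu=1)\le\del$ and $\gamma'$ is the conditional law given $\nu=1$. For every Borel set $A$,
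\[
\gamma'(A)\le\sum_i\PP(g+\be_i/\sig^n_i\in A).
\]
Hence $\gamma'$ has a density $\psi$ with respect to $\gamma$, and $\psi(x)\le\sum_ie^{x_i/\sig^n_i}$. With $f=1+\del'(\psi-1)$,
\[
\int f\log f\,d\gamma\le\int(f-1)^2d\gamma\le\del^2\int\psi^2d\gamma\le C\del^2.
\]
Talagrand's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:absorb}]
Let $g_k$, $a_k$, $\nu_k$ and $\zeta_k$ be the increments over $((k-1)/n,k/n]$ of $n^{1/2}B$, $A^Y$, $A^n_0$ and $n^{1/2}(\sig^n)^{-1}Q$, respectively. Then
\[
|\zeta_k-g_k-(\sig^n)^{-1}a_k|\le C\del.
\]
Given $\calG_{(k-1)/n}$, the triple $(g_k,\nu_k,a_k)$ satisfies the hypotheses of Lemma \ref{onestep}. Hence the conditional law of $\zeta_k$ is within $\calW_2$ distance $C\del$ of $\gamma$.

Choose an optimal coupling of this conditional law with $\gamma$, measurably in the conditioning \cite[Corollary 5.22]{Vil}. Using a new independent uniform variable, draw $\tilde g_k$ from this coupling, given $\zeta_k$. Let $\calH_k$ be generated by $\calG_{k/n}$ and the first $k$ new variables. Then $\tilde g_k$ is $\calH_k$-measurable and has law $\gamma$ given $\calH_{k-1}$, so the $\tilde g_k$ are IID. Moreover,
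\[
\E[\zeta_k-\tilde g_k\mid\calH_{k-1}]=0,\qquad\E|\zeta_k-\tilde g_k|^2\le C\del^2.
\]
Put $\tilde B(k/n)=n^{-1/2}\sum_{j\le k}\tilde g_j$, and interpolate by independent Brownian bridges. By Doob's inequality,
\[
\Big\|\max_{k\le\lceil nT\rceil}|Q(k/n)-\sig^n\tilde B(k/n)|\Big\|_2\le Cn^{-1/2}(n\del^2)^{1/2}=C\del.
\]
Between grid points, $Q-\sig^n\tilde B$ changes by at most
\[
C\,\osc(B,1/n)+C\,\osc(\tilde B,1/n)+n^{-1/2}\Big(1+\max_{k\le\lceil nT\rceil}\nu_k\Big),
\]
and this has $L^2$ norm at most $Cn^{-1/2}\log n$.
\end{proof}

From now on, $(X^{(n)},L^{(n)})$ is the strong solution driven by $\tilde B$. Section \ref{sec3} applies to it in the filtration of $\tilde B$. The processes $Y$ and $\hat X^n$ need not be adapted to that filtration. This causes no difficulty, because \eqref{stab} and Lemma \ref{gron} hold path by path.

\subsection{The routing decisions}\label{sec43}

\begin{proposition}\label{prop:thin}
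Under \eqref{HT}, $\E\|\hat X^n-X^{(n)}\|^*_T+\E\|\hat F-L^{(n)}\|^*_T\le C\rho_n$.
\end{proposition}

\begin{proof}
Under \eqref{HT} the data \eqref{data} satisfy \eqref{bound} uniformly in $n$, and $\del\le Cn^{-1/2}$. So $\|\eps_2\|_2\le C\rho_n$, and Proposition \ref{prop:stab} gives
\begin{equation}\label{YX}
\|Y-X^{(n)}\|^*_T+\|L^Y-L^{(n)}\|^*_T\le\Lambda\eps_2.
\end{equation}
Let $n^{1/2}u(t)$ be the number of LBS jobs in $[0,t]$ that are routed differently in $\hat X^n$ and in $Y$. By \eqref{rep},
\begin{equation}\label{XY}
\|\hat X^n-Y\|^*_t\le2(u(t)+\eps_1),\qquad\|\hat F-L^Y\|^*_t\le u(t)+\eps_1.
\end{equation}
Both systems use the same $\theta_k$. Hence a job with $t_k\le t$ is routed differently only if $\gap(Y(t_k-))\le4(u(t)+\eps_1)$.

To count such jobs, define for $j\in\N$
\[
H_j(t)=\#\{k:t_k\le t,\ \gap(Y(t_k-))\le jn^{-1/2}\}-2\la^n_0\,\leb\{s\le t:\gap(Y(s))\le jn^{-1/2}\}.
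\]
This is a counting process minus twice its $(\calG_t)$-compensator. Since $e-1\le2$, the process $e^{H_j}$ is a supermartingale. Thus $\PP(\sup_{t\ge s}(H_j(t)-H_j(s))>y)\le e^{-y}$ for each fixed $s$. Over a time $1/n$, $H_j$ decreases by at most $2$. Let
\[
\Xi=\sup_{j\in\N}\ \sup_{s\le t\le T}\big(H_j(t)-H_j(s)-2\log j\big)\ge0.
\]
A union bound over $j$ and over $s\in n^{-1}\Z\cap[0,T]$ gives $\PP(\Xi>2+y)\le2(nT+1)e^{-y}$. Therefore $\|\Xi\|_2\le C\log n$.

Given $s\le t\le T$, take $j=\lfloor4n^{1/2}(u(t)+\eps_1)\rfloor+1$. As $n^{1/2}u(t)\le A^n_0(T)$,
\[
\log j\le\log(1+4A^n_0(T))+4n^{1/2}\eps_1.
\]
By the definition of $\Xi$ and by \eqref{YX},
\[
u(t)-u(s)\le\frac{\Xi+2\log j}{\sqrt n}+2\hat\la^n_0\,\leb\big\{s'\in[s,t]:\gap(X^{(n)}(s'))\le jn^{-1/2}+2\Lambda\eps_2\big\}.
\]
So Lemma \ref{gron} applies to $X^{(n)}$, with $a=2\sup_n\hat\la^n_0$ and
\[
\eps=8\eps_1+\Lambda\eps_2+n^{-1/2}\big(1+\Xi+2\log(1+4A^n_0(T))\big).
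\]
Together with \eqref{YX} and \eqref{XY}, it gives
\[
\|\hat X^n-X^{(n)}\|^*_T+\|\hat F-L^{(n)}\|^*_T\le C2^{K_\eta}\eps.
\]
Now $\|\eps/(1+\Lambda)\|_2\le C\rho_n$, while $\|2^{K_\eta}(1+\Lambda)\|_2\le C$ by Lemma \ref{occ} and Proposition \ref{prop:stab}. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

For monotone rules we couple the routing differently.

\begin{proposition}\label{prop:thick}
Let $p$ be monotone. Without changing $Y$ or the law of the queueing system, the routing decisions of the latter can be drawn so that $\|\hat X^n-Y\|^*_T\le2N(\eps_1+n^{-1/2})$.
\end{proposition}

\begin{proof}
Let $x=\hat X^n(t_k-)$ and $y=Y(t_k-)$. Let the indices $i$ and $i'$ have laws $p_{\calR(x)}$ and $p_{\calR(y)}$. Lemma \ref{rearr}, applied to the upper level sets of $x-y$, shows that $(x-y)_i$ is stochastically smaller than $(x-y)_{i'}$. The quantile coupling therefore has
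\begin{equation}\label{order}
(x-y)_i\le(x-y)_{i'}.
\end{equation}
Let $i'$ be the decision of $Y$. Using a new uniform variable, draw the decision $i$ of the queueing system from this coupling, given $i'$. Conditionally on the primitives, $B$, $A^n_0$ and all earlier decisions, $i$ has law $p_{\calR(x)}$. So the queueing system has the correct law, and \eqref{rep} and the bound on $\eps_1$ remain valid.

Let $\eps=\eps_1+n^{-1/2}$ and
\[
z=\hat X^n-Y-\calE=\hat A^n-\hat A^Y+\hat F-L^Y,\qquad z(0-)=0.
\]
We show that $z$ and $-z$ stay in the set $\calC_\eps$ of \eqref{poly} on $[0,T]$. This gives $|z|\le(2N-1)\eps$, and hence the claim. At each $t_k$ we account for the LBS job before any jump of $F$.

An LBS job adds $n^{-1/2}(\be_i-\be_{i'})$ to $z$. Just before this, $z_i\le z_{i'}+2\eps_1$ by \eqref{order}. The sum $z_S$ increases only if $i\in S$ and $i'\notin S$. If such an $S$ has size $l$ and $z\in\calC_\eps$ before the jump, then
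\[
2z_S=z_{S\setminus\{i\}}+z_{S\cup\{i'\}}+z_i-z_{i'}\le\phi(l-1)+\phi(l+1)+2\eps_1=2\phi(l)-2n^{-1/2}.
\]
So $z\in\calC_\eps$ after the jump. The same argument applies to $-z$, with $i$ and $i'$ exchanged.

Let $z^0$ be the value of $z$ after this step, or $z^0=0$ at the start. Until the next LBS arrival, $z_j$ increases only through $\hat F_j$. At such times $\hat X^n_j=0$, and so $z_j\le\eps_1$. Similarly, $-z_j$ increases only through $L^Y_j$, at times when $Y_j=0$ and so $-z_j\le\eps_1$. Hence $\pm z_j\le(\pm z^0_j)\vee\eps$ during this period. The increments of $\phi$ are at least $\eps$, so $\calC_\eps$ is preserved when each coordinate is replaced by its maximum with $\eps$. It is also preserved when coordinates are decreased. Thus $\pm z$ stay in $\calC_\eps$.
\end{proof}

\section{Proof of main results}\label{sec5}

\begin{proof}[Proof of Theorem \ref{th1}]
The stability assertion is Proposition \ref{prop:stab}. With $w=U$ it gives pathwise uniqueness for the inclusions, and hence for the equations.

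For existence, note as in \cite{IKP} that (SDER) is solved by $\Gamma(\Psi)$ whenever
\[
d\Psi(t)=\big(m+b_{\calR(\Gamma_1(\Psi)(t))}\big)dt+\sig\,dB(t),\qquad\Psi(0)=X_0.
\]
The drift is a bounded progressively measurable functional of $\Psi$, so Girsanov's theorem gives a weak solution. Pathwise uniqueness holds because $\Psi=X-L$. The Yamada--Watanabe theorem \cite[Theorem IX.1.7]{RY} then gives a strong solution. For (SDE), omit $\Gamma_1$. These solutions also solve the inclusions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
i. The first estimate is in Proposition \ref{prop:thin}. Since $L^{(n)}_i(T)\le C(1+\|\tilde B\|^*_T)$, that proposition also gives $\E\hat F_i(T)\le C(1+\rho_n)$. Together with \eqref{idle} and the bound on $\hat F-L^{(n)}$, this proves the second estimate.

Let $(X,L)$ have data $(b,m,\sig)$, start at $x$ and be driven by $\tilde B$. The process $X^{(n)}$ is a reflected $b$-trajectory with input
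\[
\hat X^n(0)+m^n\iota+\sig^n\tilde B+(\hat\la^n_0-\la_0)\int_0^\cdot p_{\calR(X^{(n)}(s))}ds.
\]
So \eqref{stab}, applied to $X$, gives
\begin{equation}\label{cont}
\|X^{(n)}-X\|^*_T+\|L^{(n)}-L\|^*_T\le C\Lambda(1+\|\tilde B\|^*_T)\,d_n.
\end{equation}
Taking expectations finishes part i.

ii. Put $\alpha_n=0$ in the first case. Let $f$ be a bounded measurable function of the path that is Lipschitz for $\|\cdot\|^*_T$. The constants in part i do not depend on the initial condition. Conditioning on it, we get
\[
\big|\E f(\hat X^n-\alpha_n\one,\hat L^n)-\E f(X^{(n)}-\alpha_n\one,L^{(n)})\big|\le C_f\,\E[1\wedge(\rho_n+n^{-1/4})]\to0.
\]
It remains to find the limit of the diffusions. Realize them with one Brownian motion, independent of the initial values, and with $X^{(n)}(0)-\alpha_n\one\to X_0$ a.s. In the first case \eqref{cont} gives a.s.\ convergence. In the second case every coordinate of $X^{(n)}(0)$ tends to infinity, so a.s.\ $L^{(n)}(T)=0$ for large $n$. Ranks are invariant under shifts by multiples of $\one$, so $X^{(n)}-\alpha_n\one$ is then a free trajectory. The free version of \eqref{stab} gives convergence in the same way. As $T$ is arbitrary, the result follows.
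\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $X$ denote either of the diffusions in the statement. Under any coupling, and for any $h$,
\begin{equation}\label{low}
2\|\hat X^n-X\|^*_T\ge\osc(\hat X^n_1,h)-\osc(X_1,h).
\end{equation}
The data are bounded and $\osc(\Gamma_1(y),h)\le2\,\osc(y,h)$. By L\'evy's modulus of continuity, there is therefore a constant $c_*$ such that
\begin{equation}\label{levy}
\PP\big(\osc(X_1,h_n)\le c_*(h_n\log n)^{1/2}\big)\to1\qquad\text{whenever }1/n\le h_n\to0.
\end{equation}

i. For a small $\vartheta>0$, let $h_n=\vartheta^3n^{-1}\log n$ and $l=\lceil\vartheta\log n\rceil$. Consider $\lfloor T/h_n\rfloor$ consecutive windows of length $h_n$. Suppose that $E^n_1$ has $3l$ arrivals in a window, and that the first $l$ service times at server $1$ not yet used at its start add up to more than $h_n$. Then at most $l$ jobs depart, so $X^n_1$ gains at least $2l$ over the window.

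Given the history up to the start of the window, these two events are independent. If $\la_1\vartheta^2<1$, the probability of the second tends to $1$ by the law of large numbers. The probability of the first is at least
\[
e^{-\la^n_1h_n}\Big(\frac{\la^n_1h_n}{3l}\Big)^{3l}=n^{-\chi(\vartheta)+o(1)},\qquad\chi(\vartheta)=\la_1\vartheta^3+3\vartheta\log\frac{3}{\la_1\vartheta^2}.
\]
Fix $\vartheta$ so small that $\la_1\vartheta^2<1$, $\chi(\vartheta)<1/2$ and $c_*\vartheta^{1/2}\le1$. For large $n$, the probability that no window has a gain of at least $2l$ is at most $(1-n^{-1/2})^{\lfloor T/h_n\rfloor}$, which tends to $0$. By \eqref{low} and \eqref{levy}, $2\|\hat X^n-X\|^*_T\ge\vartheta n^{-1/2}\log n$ with probability tending to $1$.

ii. Let $k_n=\lfloor\la_1Tn/8\rfloor$ and $h_n=n^{1/q'}/\mu^n_1$. The job with service variable $v^\ser_1(k_n)$ enters service no later than
\[
Z^n_1(0)+\sum_{k\le k_n}\Big(\frac{v^\arr_1(k)}{\la^n_1}+\frac{v^\ser_1(k)}{\mu^n_1}\Big),
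\]
which tends to $T/4$ in probability. By the tail assumption, $\max_{k\le k_n}v^\ser_1(k)>n^{1/q'}$ with probability bounded away from zero. Let $\tau$ be the first time at which a job with service time exceeding $h_n$ enters service at server $1$. It follows that $\liminf_n\PP(\tau\le T/2)>0$.

No job leaves queue $1$ during $(\tau,\tau+h_n]$. Enlarge the filtration of $E^n_1$ by all the other random elements of the model. Then $E^n_1$ is still Poisson and $\tau$ is a stopping time. So the number of its arrivals in that interval is Poisson with mean $\la^n_1h_n\sim n^{1/q'}$, independently of $\tau$. Hence $\osc(\hat X^n_1,h_n)\ge\frac12n^{1/q'-1/2}$ with probability bounded away from zero. Since $(h_n\log n)^{1/2}=o(n^{1/q'-1/2})$, the claim follows from \eqref{low} and \eqref{levy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
i. The family $b^n$ is monotone, and $Q$ has no downward jumps. Proposition \ref{prop:lip} gives $\|Y-X^{(n)}\|^*_T\le2N\eps_2$. With Proposition \ref{prop:thick},
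\[
\|\hat X^n-X^{(n)}\|^*_T\le2N(\eps_1+\eps_2+n^{-1/2}).
\]
Now use Propositions \ref{prop:prim} and \ref{prop:absorb}.

ii. By part i it suffices to treat $X^{(n)}$. Drive all these processes by one Brownian motion $B$. Then $X^{(n)}$ is a reflected trajectory for the monotone family $\tilde b^n_\pi=\hat\la^n_0(p_\pi-\one/N)$, and its input converges uniformly on $[0,T]$ to $w=x_0\one+\tilde m\iota+\sig B$.

The vectors $p_\pi-\one/N$ average to zero, and their differences include nonzero multiples of every $\be_i-\be_j$. Their convex hull therefore contains a neighborhood of $0$ in the hyperplane $\{y:\sum_iy_i=0\}$.

Fix a path of $w$, and let $w'$ be continuous and piecewise linear with $w'(0)=x_0\one$. Write a bar for the average of the coordinates. The derivative of $\bar w'\one-w'$ is bounded and lies in the above hyperplane. For large $n$ it thus belongs to $\conv\{\tilde b^n_\pi:\pi\in\Pi\}$. Since $\frP=\Pi$ on the diagonal, $\Gamma_1(\bar w')\one$ is then a reflected $\tilde b^n$-trajectory with input $w'$. By Proposition \ref{prop:lip},
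\[
\limsup_n\|X^{(n)}-\Gamma_1(\bar w)\one\|^*_T\le(2N+2)\|w-w'\|^*_T.
\]
The right side can be made arbitrarily small, and $\xi=\Gamma_1(\bar w)$ has the stated law.
\end{proof}

\end{document}
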